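\documentclass[11pt]{article}

\usepackage{amscd,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ZL}{\mathrm{ZL}}
\newcommand{\Xs}{X_{\bullet}}
\newcommand{\Ys}{Y_{\bullet}}
\newcommand{\Us}{U_{\bullet}}
\newcommand{\Ds}{D_{\bullet}}
\newcommand{\pis}{\pi_{\bullet}}
\newcommand{\push}{\pi_{\bullet *}}
\newcommand{\pull}{\pi_{\bullet}^{*}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\sk}{sk}

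\begin{document}

\title{The N\'eron-Severi group of a seminormal variety\\ via closed 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Lefschetz $(1,1)$-theorem of Barbieri-Viale,
Rosenschon and Srinivas for proper seminormal complex varieties.
\end{abstract}

\section{Introduction}

For a proper complex variety $X$, let $\NS(X)\subseteq \HH^2(X,\Z)$ be the
N\'eron-Severi group, that is, the group of first Chern classes of algebraic
line bundles. Such a class $x$ satisfies two conditions. Its image $x_{\C}$
lies in the step $\F^1\HH^2(X,\C)$ of Deligne's Hodge filtration, and $x$
belongs to the subgroup $\HH^2_{\ZL}(X,\Z)$ of classes which vanish on the
members of some Zariski open covering. For smooth $X$ each condition alone
characterizes $\NS(X)$; for the first one this is the classical theorem of
Lefschetz.

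Bloch asked whether the Lefschetz theorem survives on singular varieties
\cite[Appendix A]{Ja}. Barbieri-Viale and Srinivas showed that neither
condition is then sufficient, and asked whether the two together are
\cite{BaSr1}, \cite{BaSr2}. Biswas and Srinivas \cite{BiSr} proved this for
normal projective varieties, found a non-normal counterexample, and suggested
that seminormality should be enough. Here $X$ is called seminormal when the
only finite birational morphisms of varieties $X'\to X$ which are bijective on
closed points are the isomorphisms; see \cite{GT}. The resulting statement is
the main theorem of Barbieri-Viale, Rosenschon and Srinivas \cite{BRS}.

\begin{theorem}\label{main}
For every proper seminormal complex variety $X$,
$$\NS(X)=\{x\in \HH^2_{\ZL}(X,\Z)\ |\ x_{\C}\in \F^1\HH^2(X,\C)\}.$$
\end{theorem}

The variety may be reducible and need not be projective. Among later results,
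Arapura \cite{Ar} describes the full group $\F^1\cap\HH^2(X,\Z)$ of a
projective variety by motivic cohomology, and Shuddhodan and Srinivas
\cite{ShSr} prove an analogue of Theorem \ref{main} over finite fields, using a
descent theorem special to positive characteristic.

The proof in \cite{BiSr} rests on an isogeny between two 1-motives. The
argument in \cite{BRS} takes place on a smooth proper hypercovering
$\pis:\Xs\to X$. It uses a 1-motive, the simplicial Picard scheme and the mixed
Hodge structure on a Zariski cohomology group, and it ends with the theorem on
formal functions and the Picard schemes of the fibers. From \cite{BRS} we take
the idea of descending along $\pis$ by means of the Leray sequence and the
identity $\push\OO_{\Xs}=\OO_X$, which we reprove. None of the other tools is
needed, and neither is the weight filtration. In particular we bypass one step
of \cite{BRS} which does not hold as stated (Remark \ref{example}).

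The simplification comes from working with the analytic sheaf $\cZ=\OO/\C$,
which on a manifold is the sheaf of closed holomorphic 1-forms. An integral
class $x$ lies in $\NS(X)$ when $x_{\C}$ lifts to $\HH^1(X,\cZ)$, and it lies
in $\F^1$ when $x_{\C}$ lifts to $\Hb^1(\Xs,\cZ)$. The main observation (Lemma
\ref{vanishing}) is that, for suitable $\Xs$, a lift of the second kind
vanishes over a Zariski open set as soon as $x$ does. For seminormal $X$, a
class in $\Hb^1(\Xs,\cZ)$ which vanishes locally on $X$ descends to $X$ (Lemma
\ref{descent}), and the theorem follows.

The device behind Lemma \ref{vanishing}, factoring a restriction map through
logarithmic forms, is familiar from Deligne-Beilinson cohomology \cite{EV}. For
the class of an algebraic line bundle on a smooth variety, the lemma is the
known fact that the bundle has a flat connection if its complex Chern class is
zero; compare \cite{Ha}.

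\medskip\noindent
{\bf Notations.} A variety is a reduced separated scheme of finite type over
$\C$. Sheaves and cohomology refer to the analytic topology unless we say
otherwise, and $\Hb^p$ stands for hypercohomology on a simplicial space. We
write $\Omega^*$ for the holomorphic de Rham complex and $\Omega^{\geq 1}$ for
its subcomplex of forms of positive degree. A normal crossing divisor has
smooth components and may be empty.

\section{Closed 1-forms on simplicial schemes}

Let $X$ be a proper variety. A smooth proper hypercovering $\pis:\Xs\to X$ is a
simplicial $X$-scheme such that each $X_n$ is smooth and proper over $\C$ and
surjects onto $(\cosk_{n-1}\sk_{n-1}\Xs)_n$, the coskeleton being formed over
$X$. For $n=0,1$ these surjections are $X_0\to X$ and
$X_1\to X_0\times_XX_0$. We use three facts from Deligne's construction of
mixed Hodge structures.

\begin{itemize}
\item[(A)] {\it Cohomological descent} \cite[5.3.5, \S 8.2]{DIII}. For any such
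$\pis$ we have $\push\C=\C$ and $\Rb^q\push\C=0$ for $q>0$. The resulting
isomorphism $\pull:\HH^*(X,\C)\to\Hb^*(\Xs,\C)$ identifies $\F^1\HH^2(X,\C)$
with the image of
$$\Hb^2(\Xs,\Omega^{\geq1})\to\Hb^2(\Xs,\Omega^*)=\Hb^2(\Xs,\C).$$

\item[(B)] {\it Degeneration} \cite[8.1.9, 8.1.12, 8.1.15]{DIII}. The Hodge to
de Rham spectral sequence of a smooth proper simplicial scheme $\Ys$
degenerates at $\mathrm{E}_1$. We need only the consequence that
$\Hb^1(\Ys,\C)\to\Hb^1(\Ys,\OO)$ is surjective.

\item[(C)] {\it Logarithmic forms} \cite[3.1.8]{DII},
\cite[6.2.7, 8.1.12]{DIII}. Let $\Us$ be a Zariski open simplicial subscheme of
such a $\Ys$, with each $D_n=Y_n\setminus U_n$ a normal crossing divisor. Then
restriction of forms is an isomorphism
$$\Hb^*(\Ys,\Omega^*(\log\Ds))\to\Hb^*(\Us,\Omega^*)=\Hb^*(\Us,\C).$$
\end{itemize}

On any variety or simplicial variety define $\cZ$ by the exact sequence
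\begin{equation}\label{Zdef}
0\to\C\to\OO\to\cZ\to0,
\end{equation}
and let $\partial:\HH^1(\cZ)\to\HH^2(\C)$ be the connecting map. It commutes
with pullback. In the smooth case the Poincar\'e lemma says that the exterior
derivative gives a quasi-isomorphism $\cZ[-1]\to\Omega^{\geq1}$. For a smooth
simplicial scheme $\Ys$, proper or not, we may therefore identify
\begin{equation}\label{poincare}
\Hb^1(\Ys,\cZ)=\Hb^2(\Ys,\Omega^{\geq1}),
\end{equation}
with the sign chosen so that $\partial$ is the map induced by
$\Omega^{\geq1}\subseteq\Omega^*$. Thus (A) reads
\begin{equation}\label{F1}
\pull\,\F^1\HH^2(X,\C)=\partial\,\Hb^1(\Xs,\cZ).
\end{equation}

Call a Zariski open simplicial subscheme $\Us\subseteq\Xs$ {\it good} if, for
every $n$ and every connected component $N$ of $X_n$, the set $N\setminus U_n$
is either all of $N$ or a normal crossing divisor.

\begin{lemma}\label{vanishing}
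Let $\Us$ be a good open subscheme of a smooth proper simplicial scheme $\Xs$,
and let $a\in\Hb^1(\Xs,\cZ)$. If $\partial a$ restricts to zero on $\Us$, then
so does $a$.
\end{lemma}

\begin{proof}
Let $Y_n$ be the closure of $U_n$, that is, the union of the components of
$X_n$ which meet $U_n$. The simplicial structure maps preserve the $U_n$, hence
their closures. So $\Ys$ is a smooth proper simplicial scheme, and each
$D_n=Y_n\setminus U_n$ is a normal crossing divisor. By (\ref{poincare}) and
(C), restriction from $\Xs$ to $\Us$ is the top row of a commutative diagram
$$
\begin{CD}
\Hb^2(\Xs,\Omega^{\geq1}) @>{\rho}>> \Hb^2(\Ys,\Omega^{\geq1}(\log\Ds))
@>>> \Hb^2(\Us,\Omega^{\geq1})\\
@. @V{\iota}VV @VV{\partial}V\\
@. \Hb^2(\Ys,\Omega^{*}(\log\Ds)) @>{\cong}>> \Hb^2(\Us,\C).
\end{CD}
$$
The hypothesis says that $\iota(\rho(a))=0$, so it suffices to show that
$\iota$ is injective. The quotient of $\Omega^*(\log\Ds)$ by
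$\Omega^{\geq1}(\log\Ds)$ is $\OO_{\Ys}$. Hence $\ker\iota$ is the cokernel of
the second map in
$$\Hb^1(\Ys,\C)\to\Hb^1(\Ys,\Omega^*(\log\Ds))\to\Hb^1(\Ys,\OO).$$
This cokernel is zero, because the composite is surjective by (B).
\end{proof}

\section{Zariski locally trivial classes on seminormal varieties}

We first check that the usual construction of hypercoverings can be adapted to
finitely many open sets at once.

\begin{lemma}\label{adapted}
Let $U^1,\dots,U^r$ be Zariski open subsets of a proper variety $X$. There is a
smooth proper hypercovering $\pis:\Xs\to X$ such that each
$\Us^i=\pis^{-1}(U^i)$ is good.
\end{lemma}

\begin{proof}
The construction in \cite[6.2.5]{DIII} is inductive. At step $n$ one has the
proper $X$-scheme $T=(\cosk_{n-1}\sk_{n-1}\Xs)_n$, and one chooses any
surjection $N_n\to T$ with $N_n$ smooth and proper. The $X$-scheme $X_n$ is
then the disjoint union of $N_n$ and finitely many copies of
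$N_0,\dots,N_{n-1}$. So we need only arrange the required condition on the
components of $N_n$.

Let $\cI_i$ be the ideal sheaf of $X\setminus U^i$, and let $T'$ be an
irreducible component of $T_{\mathrm{red}}$. By resolution and
principalization \cite{Hi} there is a proper birational morphism $N\to T'$,
with $N$ smooth, such that the product of the non-zero ideals among the
$\cI_i\OO_N$ defines a divisor with normal crossing support. A factor of an
invertible ideal is invertible, so each non-zero $\cI_i\OO_N$ also defines such
a divisor. Take for $N_n$ the disjoint union of these $N$, one for each $T'$.
\end{proof}

Seminormality is used only in the next lemma. Its first part is known, see
\cite[5.2]{Sa} and \cite[\S4]{BRS}; we include the proof.

\begin{lemma}\label{descent}
Let $\pis:\Xs\to X$ be a smooth proper hypercovering of a proper seminormal
variety.
\begin{itemize}
\item[(i)] The natural map $\OO_X\to\push\OO_{\Xs}$ is an isomorphism.
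\item[(ii)] If $a\in\Hb^1(\Xs,\cZ)$ vanishes on $\pis^{-1}(U)$ for all members
$U$ of an open covering of $X$, then $a=\pull b$ for some $b\in\HH^1(X,\cZ)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d_0,d_1:X_1\to X_0$ be the face maps. By definition
$\push\OO_{\Xs}$ is the $\OO_X$-algebra
$$\cA=\ker\{d_0^*-d_1^*:\pi_{0*}\OO_{X_0}\to\pi_{1*}\OO_{X_1}\}.$$
Analytification of coherent sheaves is exact and commutes with proper direct
images \cite[XII, 1.3.1, 4.2]{SGA1}, so we may argue with algebraic sheaves.
Since $\cA$ is coherent, $\pi_0$ factors as
$$X_0\overset{g}{\longrightarrow}X'=\Spec\cA\overset{\nu}{\longrightarrow}X$$
with $\nu$ finite and surjective. As $\OO_{X'}\to g_*\OO_{X_0}$ is injective,
$X'$ is reduced and the proper map $g$ is surjective. Moreover $gd_0=gd_1$ and
$X_1\to X_0\times_XX_0$ is surjective, so $g$ is constant on each fiber of
$X_0(\C)\to X(\C)$. Therefore $\nu$ is bijective on closed points. In
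characteristic zero $\nu$ is \'etale over a dense open set, and there it has
degree one. Thus $\nu$ is birational, and by seminormality it is an
isomorphism.

(ii) Apply $\push$ to (\ref{Zdef}). By (i) and (A) we get an exact sequence
$$0\to\C\to\OO_X\to\push\cZ_{\Xs}\to\Rb^1\push\C=0,$$
so that $\push\cZ_{\Xs}=\cZ_X$. The Leray spectral sequence of $\pis$ now gives
the exact sequence
$$0\to\HH^1(X,\cZ)\overset{\pull}{\longrightarrow}\Hb^1(\Xs,\cZ)\to
\HH^0(X,\Rb^1\push\cZ).$$
The image of $a$ in the last group is a section which is locally zero, and
hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\HH^2(X,\Z)$. Since $X$ is proper, its analytic line bundles are
algebraic \cite[XII, 4.4]{SGA1}. By the exponential sequence, $x$ therefore
lies in $\NS(X)$ if and only if it maps to zero in $\HH^2(X,\OO)$. In view of
(\ref{Zdef}) this means
\begin{equation}\label{NS}
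x\in\NS(X)\iff x_{\C}\in\partial\,\HH^1(X,\cZ).
\end{equation}

Suppose $x\in\NS(X)$. Then $x$ is Zariski locally trivial, because line bundles
are. Writing $x_{\C}=\partial b$, we have $\pull x_{\C}=\partial\pull b$ on any
smooth proper hypercovering, so $x_{\C}\in\F^1$ by (\ref{F1}).

Conversely, suppose that $x_{\C}\in\F^1$ and that $x$ vanishes on the members
of a Zariski open covering, which we may take to be finite, say
$U^1,\dots,U^r$. Choose $\pis$ as in Lemma \ref{adapted}. By (\ref{F1}) there
is $a\in\Hb^1(\Xs,\cZ)$ with $\partial a=\pull x_{\C}$. The class $\partial a$
vanishes on each $\Us^i$, hence so does $a$, by Lemma \ref{vanishing}. Lemma
\ref{descent} gives $b\in\HH^1(X,\cZ)$ with $a=\pull b$. Then
$\pull\partial b=\pull x_{\C}$, so $x_{\C}=\partial b$ by (A), and
$x\in\NS(X)$ by (\ref{NS}).
\end{proof}

\begin{remark}
Integrality was used only in (\ref{NS}). The same argument shows that, on a
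proper seminormal variety, a Zariski locally trivial class in $\HH^2(X,\C)$
lies in $\F^1$ exactly when it maps to zero in $\HH^2(X,\OO)$.
\end{remark}

\begin{remark}\label{example}
It matters that Lemma \ref{vanishing} gives vanishing on all of $\Us$ and not
just on $U_0$. The following example, which is not needed for the proof, uses a
cuspidal cubic in the manner of \cite{BaSr2}.

Let $C\subset\PP^2$ be a cuspidal cubic. Identify its smooth locus with
$\Pic^0(C)\cong\C$, taking the flex as origin, and let $\tau$ be the
automorphism of $C$ extending $t\mapsto t+1$. Glue two copies of $\PP^2$ along
$C$ by $\tau$ to obtain a proper variety $X$. As $C$ is reduced, $\OO_X$
consists of all pairs of functions whose values agree at the glued points, so
$X$ is seminormal. Since $C$ is homeomorphic to a sphere, the Mayer-Vietoris
sequence shows that $\HH^2(X,\Z)\cong\Z$ is generated by the pair of hyperplane
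classes; it is of type $(1,1)$. A line bundle on $X$ of class $n$ gives an
isomorphism $\OO_C(n)\cong\tau^*\OO_C(n)$. These two bundles differ by
$3n\in\C\cong\Pic^0(C)$, so $n=0$. Hence
$$\NS(X)=0,\qquad \F^1\cap\HH^2(X,\Z)\cong\Z.$$

On the other hand we may take $X_0=\PP^2\sqcup\PP^2$. Then $\pi_0$ is finite,
so $\mathrm{R}^1\pi_{0*}\OO^*_{X_0}=0$ in both the Zariski and the analytic
topology. The proof of the main theorem in the arXiv version of \cite{BRS}
begins by embedding $(\F^1\cap\HH^2(X,\Z))/\NS(X)$ in the global sections of a
subsheaf of $\mathrm{R}^1\pi_{0*}\OO^*_{X_0}$. In this example there is no such
embedding. Theorem \ref{main} itself is unaffected: here it says that no
non-zero class in $\HH^2(X,\Z)$ is Zariski locally trivial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} D.~Arapura, A Lefschetz $(1,1)$ theorem for singular varieties,
arXiv:1605.00587.

\bibitem{BRS} L.~Barbieri-Viale, A.~Rosenschon and V.~Srinivas, The
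N\'eron-Severi group of a proper seminormal complex variety, Math. Z.
{\bf 261} (2009), 261--276; arXiv:math/0511558.

\bibitem{BaSr1} L.~Barbieri-Viale and V.~Srinivas, On the N\'eron-Severi group
of a singular variety, J. reine angew. Math. {\bf 435} (1993), 65--82.

\bibitem{BaSr2} L.~Barbieri-Viale and V.~Srinivas, The N\'eron-Severi group and
the mixed Hodge structure on $H^2$, J. reine angew. Math. {\bf 450} (1994),
37--42.

\bibitem{BiSr} J.~Biswas and V.~Srinivas, A Lefschetz $(1,1)$ theorem for
normal projective complex varieties, Duke Math. J. {\bf 101} (2000), 427--458;
arXiv:math/9904086.

\bibitem{DII} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES {\bf 40}
(1971), 5--57.

\bibitem{DIII} P.~Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES {\bf 44}
(1974), 5--77.

\bibitem{EV} H.~Esnault and E.~Viehweg, Deligne-Beilinson cohomology, in:
Beilinson's conjectures on special values of $L$-functions, Perspect. Math.
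{\bf 4}, Academic Press, 1988, 43--91.

\bibitem{GT} S.~Greco and C.~Traverso, On seminormal schemes, Compositio Math.
{\bf 40} (1980), 325--365.

\bibitem{SGA1} A.~Grothendieck, Rev\^etements \'etales et groupe fondamental
(SGA 1), Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{Ha} H.~A.~Hamm, Line bundles, connections, Deligne-Beilinson and
absolute Hodge cohomology, arXiv:1501.04048.

\bibitem{Hi} H.~Hironaka, Resolution of singularities of an algebraic variety
over a field of characteristic zero I, II, Ann. of Math. {\bf 79} (1964),
109--326.

\bibitem{Ja} U.~Jannsen, Mixed motives and algebraic $K$-theory, Lecture Notes
in Math. {\bf 1400}, Springer, 1990.

\bibitem{Sa} M.~Saito, Mixed Hodge complexes on algebraic varieties, Math. Ann.
{\bf 316} (2000), 283--331.

\bibitem{ShSr} K.~V.~Shuddhodan and V.~Srinivas, N\'eron-Severi groups of
proper schemes over finite fields, arXiv:2607.11777.

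\end{thebibliography}

\end{document}
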